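\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[shortlabels]{enumitem}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\newtheorem{thmx}{Theorem}
\newtheorem{corx}{Corollary}

\newcommand{\C}{\mathcal C}
\newcommand{\en}{\mathbb N}
\newcommand{\ep}{\varepsilon}
\newcommand{\norm}[1]{\left\|#1\right\|}
\DeclareMathOperator{\height}{ht}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title[Positive isomorphisms and arbitrary ordinals]{Positive isomorphisms between spaces of continuous functions on arbitrary ordinals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, for all infinite ordinals $\xi$ and $\eta$, when there is a positive isomorphism from $\C([0,\xi])$ onto $\C([0,\eta])$. For countable ordinals, C\'uth, Havelka, Rondo\v s and Sar\i{} showed that the isomorphism class and the Cantor--Bendixson height decide the matter. In general there is exactly one further obstruction, which comes from ordinals of uncountable cofinality. For instance, $\C([0,\omega_1^2])$ and $\C([0,\omega_1^2\cdot\omega])$ are isomorphic, but no isomorphism in either direction is positive. We also classify positive embeddings, positive surjections and positive homeomorphisms for the pointwise topology. For uncountable ordinals we find the positive Banach--Mazur distance up to an additive constant, and exactly in several families.
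\end{abstract}

\maketitle

\section*{Introduction}

The spaces $\C(\xi)=\C([0,\xi])$, where $\xi$ is an ordinal, are completely classified up to isomorphism. Bessaga and Pe{\l}czy\'nski \cite{BP} treated countable ordinals, and Semadeni \cite{Sem} found that $\C(\omega_1)$ is not isomorphic to its square. The general case is due to Kislyakov \cite{Kis} and to Gul'ko and Os'kin \cite{GO}.

C\'uth, Havelka, Rondo\v s and Sar\i{} \cite{CHRS} began the classification by \emph{positive isomorphisms}. These are surjective isomorphisms $T$ with $T\geq0$, with no order condition on $T^{-1}$. Their main theorem \cite[Theorem 1]{CHRS} concerns infinite countable compacta $K$ and $L$. It says that a positive isomorphism from $\C(K)$ onto $\C(L)$ exists if and only if
\begin{equation}\label{eq:old}\tag{$*$}
\C(K)\text{ is isomorphic to }\C(L)\quad\text{and}\quad\height(K)\leq\height(L),
\end{equation}
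where $\height$ is the Cantor--Bendixson height. Laguna-Ricart, Mart\'inez-Cervantes, Rondo\v s and Salguero-Alarc\'on \cite{LMRS} then constructed positive isomorphisms for all pairs of uncountable metrizable compacta, and for all pairs of infinite compact groups of equal weight. Thus \eqref{eq:old} is the right criterion in all these cases.

We settle the case of arbitrary ordinals, where the criterion turns out to be different. Every infinite compact interval of ordinals is homeomorphic to exactly one of the spaces $[1,\omega^\alpha\cdot m]$ with $\alpha\geq1$ and $m\in\en$, and this space has height $\alpha+1$. A \emph{positive embedding} is a positive isomorphic embedding, and $\C_p(K)$ is $\C(K)$ with the pointwise topology.

\begin{thmx}\label{thm:main}
Let $K=[1,\omega^\alpha\cdot m]$ and $L=[1,\omega^\beta\cdot n]$, where $\alpha,\beta$ are arbitrary nonzero ordinals and $m,n\in\en$. The following are equivalent.
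\begin{enumerate}[label=\textup{(\roman*)}]
\item There is a positive isomorphism from $\C(K)$ onto $\C(L)$.
\item There is a positive linear homeomorphism from $\C_p(K)$ onto $\C_p(L)$.
\item There are a positive embedding of $\C(K)$ into $\C(L)$ and a positive linear surjection of $\C(K)$ onto $\C(L)$.
\item Condition \eqref{eq:old} holds and, if $\alpha<\beta$, no ordinal in $[\alpha,\beta]$ has uncountable cofinality.
\item One of the following holds:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\alpha=\beta$, and $m=n$ if $\alpha$ is an uncountable regular cardinal;
\item $\alpha<\omega_1$ and $\alpha<\beta<\alpha\cdot\omega$;
\item $\alpha\geq\omega_1$, $\cf(\alpha)\leq\omega$ and $\alpha<\beta<\alpha+\omega_1$.
\end{enumerate}
\end{enumerate}
\end{thmx}

For countable ordinals the extra condition in (iv) is void, and we recover the classification in \cite{CHRS}. The equivalence of (i) and (ii) answers \cite[Question 5.4]{CHRS}; in the countable case it can also be read off from the formulas in that paper.

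The extra condition comes from the next result, which is the main new ingredient. By \cite{CHRS}, a positive embedding cannot lower the height. We show that a positive surjection cannot raise it through a level of uncountable cofinality.

\begin{thmx}\label{thm:obstruction}
Let $K$ and $L$ be compact intervals of ordinals, and suppose that there is a positive linear surjection of $\C(K)$ onto $\C(L)$. Let $\gamma$ be an ordinal of uncountable cofinality. If $K^{(\gamma)}$ is empty, then so is $L^{(\gamma)}$. If $K^{(\gamma)}$ is finite, then so is $L^{(\gamma)}$.
\end{thmx}

Positivity cannot be dropped here. The spaces
\[
\C(\omega_1^2),\quad \C(\omega_1^2\cdot\omega),\quad \C(\omega_1^3),\quad \C(\omega_1^3\cdot\omega),\quad\ldots
\]
are all isomorphic, but by Theorem~\ref{thm:main} no two of them admit a positive isomorphism in either direction. We can say exactly how far the countable criterion extends. In particular, $\omega_1^2$ is the first ordinal at which it fails.

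\begin{corx}\label{cor:range}
Let $K=[1,\omega^\alpha\cdot m]$ with $\alpha\geq1$. Suppose that $\alpha$ is countable, or that $\kappa\leq\alpha<\kappa+\omega_1$ for an uncountable regular cardinal $\kappa$. Then, for every compact interval of ordinals $L$, condition \eqref{eq:old} is equivalent to the existence of a positive isomorphism from $\C(K)$ onto $\C(L)$. For every other $\alpha$, the spaces $\C(K)$ and $\C(\omega^\alpha\cdot\omega_1)$ are isomorphic, but there is no positive isomorphism in either direction.
\end{corx}

The two halves of condition (iii) can also be decided separately.

\begin{corx}\label{cor:halves}
Let $K$ and $L$ be as in Theorem~\ref{thm:main}.
\begin{enumerate}[label=\textup{(\roman*)}]
\item There is a positive embedding of $\C(K)$ into $\C(L)$ if and only if $\omega^\alpha\cdot m\leq\omega^\beta\cdot n$ or condition \textup{(a)} holds.
\item There is a positive linear surjection of $\C(K)$ onto $\C(L)$ if and only if $\omega^\beta\cdot n\leq\omega^\alpha\cdot m$ or one of \textup{(a)}, \textup{(b)}, \textup{(c)} holds.
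\end{enumerate}
\end{corx}

Following \cite{CHRS}, let $d_{BM}^+(\C(K),\C(L))$ be the infimum of $\norm T\norm{T^{-1}}$ over all positive isomorphisms $T$ from $\C(K)$ onto $\C(L)$. Put
\[
D_k=k+\sqrt{(k-1)(k+3)},\qquad k\in\en.
\]
For countable ordinals, raising the height can cost arbitrarily much \cite[Theorem 2]{CHRS}. For uncountable ordinals it is either impossible or costs at most $2+\sqrt5$.

\begin{thmx}\label{thm:distances}
Let $K$ and $L$ be uncountable and satisfy the conditions of Theorem~\ref{thm:main}. Write $d=d_{BM}^+(\C(K),\C(L))$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\alpha<\beta$ or $m\leq n$, then $d\leq2+\sqrt5$.
\item If $\alpha=\beta$ and $m>n$, then $2m/n-1\leq d\leq D_{\lceil m/n\rceil}$. If moreover $n=1$, then $d=D_m$.
\item If $\alpha=\beta$ is a power of $\omega$ and $m=1$, then $d=2+\sqrt3$ for $n=2$, and $d=2+\sqrt5$ for $n\geq3$.
\end{enumerate}
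\end{thmx}

The two bounds in (ii) differ by less than $4$. The exact values extend \cite[Theorem 3]{CHRS} to uncountable ordinals, and their lower bounds are obtained by reduction to that theorem.

Let us indicate what else is taken from earlier work. Our operators are modelled on those in \cite[Propositions 2.12, 2.14 and 3.3]{CHRS}. The constructions there split $[0,\omega^\alpha)$ into several open sets whose closures meet only at $\omega^\alpha$. This is impossible at uncountable cofinality, so we replace the endpoint by a closed unbounded set. Lemma~\ref{lem:regular} is a form of Semadeni's obstruction \cite{Sem,Kis}. The study of a positive operator through the measures $T^*\delta_y$ is standard; see \cite{Pl,CHRS}.

Section~\ref{sec:prelim} fixes the notation and states the results that we quote. Theorems~\ref{thm:main} and \ref{thm:obstruction} and both corollaries are proved in Section~\ref{sec:class}, and Theorem~\ref{thm:distances} in Section~\ref{sec:dist}. Section~\ref{sec:open} lists what remains open.

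\section{Preliminaries}\label{sec:prelim}

Scalars are real. We write $K\simeq L$ for homeomorphic spaces, $K\sqcup L$ for the topological sum, and $kK$ for the sum of $k$ copies of $K$. By an \emph{ordinal interval} we mean a space $[1,\xi]$. Since $[1,\xi]\sqcup[1,\eta]\simeq[1,\xi+\eta]$, we have $[1,\omega^\alpha\cdot m]\simeq m[1,\omega^\alpha]$ and
\begin{equation}\label{eq:absorb}
[1,\xi]\sqcup[1,\omega^\alpha\cdot m]\simeq[1,\omega^\alpha\cdot m]\qquad(\xi<\omega^\alpha).
\end{equation}

The \emph{rank} $\rk(x)$ of an ordinal $x\geq1$ is the last exponent in its Cantor normal form. If $K$ is an ordinal interval, then $K^{(\gamma)}=\{x\in K:\rk(x)\geq\gamma\}$, and every $x\in K$ has a clopen neighbourhood in which all other points have smaller rank. Successor ordinals have cofinality $1$. An ordinal $x$ has uncountable cofinality if and only if $\rk(x)$ does, and then $\cf(x)=\cf(\rk(x))$.

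If $\cf(y)>\omega$, every continuous real function on $[1,y)$ is eventually constant. If $S\subseteq[1,\xi]$ is closed and contains $\xi$, then $x\mapsto\min\{s\in S:s\geq x\}$ is a continuous retraction onto $S$.

For an ordinal interval $K$ we identify $\C(K)^*$ with $\ell_1(K)$ and write $\mu(x)$ for $\mu(\{x\})$. The \emph{support} of $\mu$ means the countable set of its atoms. A positive linear map $T:\C(K)\to\C(L)$ is automatically bounded, since $|Tf|\leq\norm fT\mathbf1$.

We quote the following results. In (F1)--(F3), $K$ and $L$ are arbitrary compact spaces.
\begin{enumerate}[label=(F\arabic*)]
\item If there is a positive embedding of $\C(K)$ into $\C(L)$, then $\height(K)\leq\height(L)$ \cite[Theorem 2.1]{CHRS}.
\item Let $T:\C(K)\to\C(L)$ be a positive embedding, $U\subseteq K$ open, and $H\subseteq L$ compact with $\height(H)<\height(U)$. For each $\ep>0$ there is $f\in\C(K,[0,1])$ of norm one, vanishing off $U$, with $Tf<\ep$ on $H$ \cite[Proposition 2.3]{CHRS}.
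\item In the definition of $d_{BM}^+$ it suffices to consider maps with $T\mathbf1=\mathbf1$, and these have norm one \cite[Lemma 3.8]{CHRS}.
\item If $1\leq\alpha<\omega_1$, then $d_{BM}^+(\C(\omega^\alpha\cdot k),\C(\omega^\alpha))=D_k$. If $\alpha$ is also a power of $\omega$, then $d_{BM}^+(\C(\omega^\alpha),\C(\omega^\alpha\cdot k))$ equals $2+\sqrt3$ for $k=2$ and $2+\sqrt5$ for $k\geq3$ \cite[Theorem 3]{CHRS}.
\item If $1\leq\alpha<\omega_1$, the Szlenk index of $\C(\omega^\alpha\cdot m)$ is $\alpha\cdot\omega$ \cite{BP,Sam}. The Szlenk index does not increase on passing to linear quotients. See \cite[Chapter 2]{HMVZ}.
\item Let $\xi\leq\eta$ be ordinals of the same infinite cardinality $\kappa$. Suppose that $\kappa$ is uncountable and regular and $\xi<\kappa^2$, and write $\xi=\kappa\cdot\xi'+\xi''$ and $\eta=\kappa\cdot\eta'+\eta''$ with $\xi'',\eta''<\kappa$. Then $\C(\xi)$ and $\C(\eta)$ are isomorphic if and only if $|\xi'|=|\eta'|$. In all other cases they are isomorphic if and only if $\eta<\xi^\omega$ \cite{Kis,GO}.
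\end{enumerate}
Fact (F6) is needed only for Corollary~\ref{cor:range} and the examples preceding it.

\section{The classification}\label{sec:class}

\subsection{Points of uncountable cofinality}

In this subsection $K$ and $L$ are ordinal intervals, and $(\mu_y)_{y\in L}$ is a weak$^*$ continuous family in $\ell_1(K)$. Thus $y\mapsto\mu_y(V)$ is continuous for every clopen $V\subseteq K$. Limits as $z\uparrow y$ are taken over $z<y$.

The first lemma says that, near $y$, mass can leave only those atoms which have the same cofinality as $y$.

\begin{lemma}\label{lem:atoms}
Let $y\in L$ be a limit ordinal, and let $x\in K$ satisfy $\cf(x)\neq\cf(y)$. Then $\mu_z(x)\to\mu_y(x)$ as $z\uparrow y$.
\end{lemma}

\begin{proof}
This is clear if $x$ is isolated. Suppose that $\omega\leq\cf(x)<\cf(y)$, and let $(\xi_i)_{i<\cf(x)}$ increase to $x$. Each function $z\mapsto\mu_z((\xi_i,x])$ is constant on a neighbourhood of $y$. There are fewer than $\cf(y)$ of these functions, so one neighbourhood serves for all of them. On it, $\mu_z(x)=\lim_i\mu_z((\xi_i,x])=\mu_y(x)$.

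Suppose now that $\cf(x)>\cf(y)$ and that the assertion fails. Then there are $\ep>0$ and a cofinal set $Z\subseteq[1,y)$ of cardinality $\cf(y)$ such that $|\mu_z(x)-\mu_y(x)|\geq\ep$ for $z\in Z$. The union of the supports of $\mu_z$, $z\in Z\cup\{y\}$, has cardinality less than $\cf(x)$. It therefore misses $(\xi,x)$ for some $\xi<x$. For these $z$ we have $\mu_z(x)=\mu_z((\xi,x])$, which contradicts the continuity of the right-hand side at $y$.
\end{proof}

The next proposition is proved by transfinite induction, and it is essential that the constant $\delta$ does not deteriorate along the way. For an ordinal $\gamma$ put
\[
U_\gamma=\{x\in K^{(\gamma)}:\cf(x)>\omega\}.
\]

\begin{prop}\label{prop:escape}
Assume that the measures $\mu_y$ are positive and that $\norm{\mu_y-\mu_z}\geq2\delta>0$ whenever $y\neq z$. Let $\gamma$ have uncountable cofinality.
\begin{enumerate}[label=\textup{(\alph*)}]
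\item If $y\in L$ has rank $\gamma$, then
\[
\limsup_{z\uparrow y}\sum_{x\in U_\gamma}\bigl(\mu_y(x)-\mu_z(x)\bigr)^+\geq\delta.
\]
\item If $F\subseteq K$ is finite and $\zeta+\omega^{\gamma+1}\in L$, then
\[
\liminf_{k\to\infty}\mu_{\zeta+\omega^\gamma\cdot k}\bigl(K^{(\gamma)}\setminus F\bigr)\geq\delta.
\]
\end{enumerate}
\end{prop}

\begin{proof}
We first show that, for a fixed $\gamma$, (a) implies (b). Put $y_k=\zeta+\omega^\gamma\cdot k$. For $k\geq1$ this point has rank $\gamma$, so (a) provides $z_k\in(y_{k-1},y_k)$ with
\[
\sum_{x\in U_\gamma}\bigl(\mu_{y_k}(x)-\mu_{z_k}(x)\bigr)^+>\delta-\frac1k.
\]
Both $(y_k)$ and $(z_k)$ converge to $\zeta+\omega^{\gamma+1}$, which has cofinality $\omega$. By Lemma~\ref{lem:atoms}, each of the finitely many terms with $x\in F\cap U_\gamma$ tends to zero. By positivity, the other terms add up to at most $\mu_{y_k}(K^{(\gamma)}\setminus F)$. This gives (b).

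We now prove (a), assuming that (b) holds for all smaller ordinals of uncountable cofinality. Suppose that the upper limit in (a) is less than $\delta-\ep$ for some $\ep>0$. Choose a finite set $F\subseteq K$ with $\mu_y(K\setminus F)<\ep$, and put
\[
F_1=\{x\in F:\cf(x)=\cf(y),\ \rk(x)<\gamma\},\qquad F_2=F\setminus F_1.
\]
Each $x\in F_2$ either belongs to $U_\gamma$ or has cofinality different from $\cf(y)$. Hence Lemma~\ref{lem:atoms} gives
\begin{equation}\label{eq:F2}
\limsup_{z\uparrow y}\sum_{x\in F_2}\bigl(\mu_y(x)-\mu_z(x)\bigr)^+<\delta-\ep.
\end{equation}

If $F_1=\emptyset$, then \eqref{eq:F2} and positivity give $\limsup_{z\uparrow y}\norm{(\mu_y-\mu_z)^+}<\delta$. On the other hand,
\[
2\delta\leq\norm{\mu_y-\mu_z}=2\norm{(\mu_y-\mu_z)^+}-(\mu_y-\mu_z)(K),
\]
and the last term tends to zero. This is a contradiction.

So $F_1\neq\emptyset$. Let $\gamma'$ be the largest rank of a point of $F_1$. Then $\gamma'<\gamma$ and $\cf(\gamma')=\cf(y)>\omega$. Choose a clopen set $W\supseteq F_1$, disjoint from $F_2$, such that all points of $W\setminus F_1$ have rank less than $\gamma'$. Then $K^{(\gamma')}\setminus F\subseteq(K\setminus W)\setminus F_2$. Using positivity once more,
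\begin{align*}
\mu_z\bigl(K^{(\gamma')}\setminus F\bigr)
&\leq\mu_z(K\setminus W)-\mu_z(F_2)\\
&=(\mu_z-\mu_y)(K\setminus W)+\mu_y\bigl(K\setminus(W\cup F_2)\bigr)+(\mu_y-\mu_z)(F_2).
\end{align*}
The first summand tends to zero as $z\uparrow y$. The second is less than $\ep$, and the third is controlled by \eqref{eq:F2}. Thus there are $\delta'<\delta$ and $\zeta<y$ such that
\[
\mu_z\bigl(K^{(\gamma')}\setminus F\bigr)\leq\delta'\qquad(\zeta<z<y).
\]
Since $\rk(y)=\gamma>\gamma'+1$, we have $\zeta+\omega^{\gamma'+1}<y$. This contradicts (b) for $\gamma'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:obstruction}]
Let $T$ be the surjection. Since $T^*$ is bounded below, the measures $\mu_y=T^*\delta_y$ satisfy the assumptions of Proposition~\ref{prop:escape} for some $\delta>0$. If $L^{(\gamma)}\neq\emptyset$, then $\omega^\gamma\in L$, and (a) shows that $K^{(\gamma)}\neq\emptyset$. If $L^{(\gamma)}$ is infinite, then $\omega^{\gamma+1}\in L$, and (b) with $\zeta=0$ shows that $K^{(\gamma)}$ is contained in no finite set.
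\end{proof}

\subsection{Regular cardinals}

For isomorphisms the following lemma is classical \cite{Sem,Kis}. We need both one-sided versions, so we include a proof. Positivity plays no role in it.

\begin{lemma}\label{lem:regular}
Let $\kappa$ be an uncountable regular cardinal and let $T:\C(\kappa\cdot m)\to\C(\kappa\cdot n)$ be a bounded linear operator. If $T$ is an isomorphic embedding, then $m\leq n$. If $T$ is surjective, then $m\geq n$.
\end{lemma}

\begin{proof}
Identify the two compacta with $K=[1,\kappa]\times\{1,\ldots,m\}$ and $L=[1,\kappa]\times\{1,\ldots,n\}$. Put $d_j=(\kappa,j)\in K$, $e_i=(\kappa,i)\in L$, $\mu_y=T^*\delta_y$ and $g_j(y)=\mu_y(d_j)$. By Lemma~\ref{lem:atoms}, $g_j$ is continuous except possibly at the points $e_i$. Hence there are numbers $c_{ij}$ such that
\[
g_j(e_i)-g_j(\xi,i)=c_{ij}\qquad\text{for all sufficiently large }\xi<\kappa.
\]

Suppose that $m>n$. Choose $t\in\mathbb R^m\setminus\{0\}$ with $\sum_jc_{ij}t_j=0$ for every $i$. The element $u=\sum_jt_j\chi_{\{d_j\}}$ of $\ell_\infty(K)=\C(K)^{**}$ does not belong to $\C(K)$, whereas $T^{**}u=\sum_jt_jg_j$ belongs to $\C(L)$. This cannot happen if $T$ is an isomorphic embedding.

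Suppose that $m<n$. Choose $s\in\mathbb R^n\setminus\{0\}$ with $\sum_is_ic_{ij}=0$ for every $j$, and put
\[
\nu_\xi=T^*\Bigl(\sum_is_i(\delta_{e_i}-\delta_{(\xi,i)})\Bigr),\qquad\xi<\kappa.
\]
For all large $\xi$ we have $\nu_\xi(d_j)=0$ for every $j$. For each clopen $V\subseteq K$ we also have $\nu_\xi(V)=0$ for all large $\xi$. If $\eta<\kappa$, then $[1,\eta]$ has fewer than $\kappa$ clopen subintervals. By regularity of $\kappa$, for all large $\xi$ the measure $\nu_\xi$ therefore has no atoms in $[1,\eta]\times\{1,\ldots,m\}$.

Consequently we can choose $\xi_0<\xi_1<\cdots<\kappa$ such that, for $k\geq1$, the measure $\nu_{\xi_k}$ is supported in $(\xi_{k-1},\xi_{k+1}]\times\{1,\ldots,m\}$ and gives total mass zero to each $[1,\kappa]\times\{j\}$. Let $\xi=\sup_k\xi_k<\kappa$. For $f\in\C(K)$,
\[
\nu_\xi(f)=\lim_k\nu_{\xi_k}(f)=\lim_k\sum_j\int_{(\xi_{k-1},\xi_{k+1}]\times\{j\}}\bigl(f-f(\xi,j)\bigr)\,d\nu_{\xi_k}=0.
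\]
So $T^*$ is not injective, and $T$ is not surjective.
\end{proof}

\subsection{Constructions}

For compact spaces $K$ and $L$, write $K\to_DL$ if there is a positive linear homeomorphism $T$ from $\C_p(K)$ onto $\C_p(L)$ with $\norm T\leq1$ and $\norm{T^{-1}}\leq D$. Such maps can be composed. Moreover, $K\to_DL$ and $K'\to_DL'$ imply $K\sqcup K'\to_DL\sqcup L'$.

In the formulas below, each value of the image of a function, under $T$ or under $T^{-1}$, is a fixed finite linear combination of values of that function. Pointwise continuity is therefore automatic.

\begin{lemma}\label{lem:quotient}
Let $R:L\to K$ be a continuous surjection of compact spaces, let $K_0\subseteq K$ be closed, and put $L_0=R^{-1}(K_0)$. Assume that $R$ is injective on $L\setminus L_0$ and that there is a retraction $P:L\to L_0$. Then
\[
K\sqcup L_0\to_{2+\sqrt5}L\sqcup K_0.
\]
\end{lemma}

\begin{proof}
Let $t=(\sqrt5-1)/2$. For $f\in\C(K)$ and $g\in\C(L_0)$ put
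\[
T(f,g)=\bigl(t\,f\circ R+(1-t)\,g\circ P,\ f|_{K_0}\bigr).
\]
This operator is positive and has norm one. Given $h\in\C(L)$ and $v\in\C(K_0)$, the equation $T(f,g)=(h,v)$ is equivalent to
\[
g=\frac{h|_{L_0}-t\,v\circ R|_{L_0}}{1-t},\qquad
f\circ R=v\circ R\circ P+\frac{h-h\circ P}{t}.
\]
The right-hand side of the second equation is continuous on $L$ and equals $v\circ R$ on $L_0$. It is therefore constant on the fibres of the quotient map $R$, and determines a unique $f\in\C(K)$. Hence $T$ is bijective, and
\[
\norm{T^{-1}}\leq\max\Bigl\{\frac{1+t}{1-t},\,1+\frac2t\Bigr\}=2+\sqrt5.\qedhere
\]
\end{proof}

If $S$ is a closed subset of a compact space $X$, let $X_k$ be the compact space obtained from $kX$ by identifying the $k$ copies of $S$ pointwise. A function $h\in\C(X_k)$ is the same thing as a tuple $(h_1,\ldots,h_k)$ of functions in $\C(X)$ which agree on $S$.

\begin{lemma}\label{lem:glue}
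If there is a retraction $P:X\to S$ and $k\geq2$, then
\[
kX\to_{D_k}X_k\sqcup(k-1)S.
\]
\end{lemma}

\begin{proof}
Put $t_j=2/(D_k-1)$ for $j<k$ and $t_k=2/(D_k+1)$. These numbers add up to $1$, because $D_k^2-2kD_k-2k+3=0$. For $f_1,\ldots,f_k\in\C(X)$ define
\[
T(f_1,\ldots,f_k)=(h,f_1|_S,\ldots,f_{k-1}|_S),\qquad
h_i=t_if_i+\sum_{j\neq i}t_jf_j\circ P.
\]
The functions $h_i$ agree on $S$, and $T$ is positive of norm one. Note that
\[
h_i-h_i\circ P=t_i(f_i-f_i\circ P),\qquad h_i|_S=\sum_jt_jf_j|_S.
\]
It follows that the equation $T(f_1,\ldots,f_k)=(h,g_1,\ldots,g_{k-1})$ has the unique solution
\[
f_j=g_j\circ P+\frac{h_j-h_j\circ P}{t_j}\quad(j<k),\qquad
f_k=\frac1{t_k}\Bigl(h_k-\sum_{j<k}t_jg_j\circ P\Bigr).
\]
Thus $\norm{T^{-1}}\leq\max\{1+2/t_1,\,2/t_k-1\}=D_k$.
\end{proof}

To apply these lemmas to ordinals we need to identify the spaces that occur in them.

\begin{lemma}\label{lem:top}
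Let $\alpha\geq1$ and $X=[1,\omega^\alpha]$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $\alpha$ is not an uncountable regular cardinal, there is a retract $S$ of $X$ such that $X\sqcup S\simeq X$ and $X_k\simeq X$ for every $k\in\en$.
\item Let $\cf(\alpha)\leq\omega$ and let $\theta\geq1$ be a countable ordinal. Put $L=[1,\omega^\alpha\cdot\theta]$ and $L_0=\{\omega^\alpha\cdot\eta:1\leq\eta\leq\theta\}$. Then the space obtained from $L$ by collapsing $L_0$ to a point is homeomorphic to $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\lambda=\cf(\omega^\alpha)$. Fix a continuous strictly increasing sequence $(s_\xi)_{\xi\leq\lambda}$ with $s_0=0$ and $s_\lambda=\omega^\alpha$, and write $s_{\xi+1}=s_\xi+a_\xi$. Put
\[
S=\{s_\xi:0<\xi\leq\lambda,\ \xi\text{ is a limit ordinal}\}.
\]
This is a retract of $X$. Its complement is the disjoint union of the clopen intervals $(s_\xi,s_{\xi+1}]\simeq[1,a_\xi]$, $\xi<\lambda$.

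(a) If $\lambda=\omega$, then $S$ is a singleton. Otherwise $S\simeq[1,\lambda]$, and the assumption on $\alpha$ gives $\lambda<\omega^\alpha$. In both cases $X\sqcup S\simeq X$ by \eqref{eq:absorb}.

Define a continuous sequence $(s'_\xi)_{\xi\leq\lambda}$ by $s'_0=0$ and $s'_{\xi+1}=s'_\xi+a_\xi\cdot k$. By induction, $s_\xi\leq s'_\xi<\omega^\alpha$ for $\xi<\lambda$. Here we use that the ordinals below $\omega^\alpha$ are closed under addition and under suprema of fewer than $\lambda$ terms. So $s'_\lambda=\omega^\alpha$. For $1\leq j\leq k$ define $R_j:X\to X$ by $R_j(s_\xi)=s'_\xi$ for limit $\xi$, and
\[
R_j(s_\xi+\eta)=s'_\xi+a_\xi\cdot(j-1)+\eta\qquad(\xi<\lambda,\ 1\leq\eta\leq a_\xi).
\]
Each $R_j$ is strictly increasing and continuous, and the ranges of these maps cover $X$. For $i\neq j$ we have $R_i(x)=R_j(x')$ exactly when $x=x'\in S$. Hence the maps $R_j$ induce a continuous bijection from $X_k$ onto $X$.

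(b) Now $\lambda=\omega$. The space $L\setminus L_0$ is the sum of countably many copies of $[1,\omega^\alpha)$, and each copy is the sum of the intervals $[1,a_i]$, $i<\omega$. Enumerate all these intervals as $[1,b_i]$, $i<\omega$, so that those of the first copy keep their order. The partial sums of $\sum_ib_i$ are less than $\omega^\alpha$, while $\sum_ib_i\geq\sum_ia_i=\omega^\alpha$. Thus $L\setminus L_0\simeq[1,\omega^\alpha)$. It remains to take one-point compactifications.
\end{proof}

\begin{prop}\label{prop:construct}
Let $\alpha\geq1$ and $X=[1,\omega^\alpha]$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $\alpha$ is not an uncountable regular cardinal and $k\in\en$, then $X\to_{2+\sqrt5}kX$ and $kX\to_{D_k}X$.
\item If $\cf(\alpha)\leq\omega$ and $\theta\geq1$ is countable, then $X\sqcup[1,\theta]\to_{2+\sqrt5}[1,\omega^\alpha\cdot\theta]$.
\end{enumerate}
\end{prop}

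\begin{proof}
(a) We may assume $k\geq2$. Take $S$ from Lemma~\ref{lem:top}(a). Lemma~\ref{lem:quotient}, applied to the quotient map $kX\to X_k$ with $K_0=S$, gives
\[
X\simeq X_k\sqcup kS\to_{2+\sqrt5}kX\sqcup S\simeq kX.
\]
Lemma~\ref{lem:glue} gives $kX\to_{D_k}X_k\sqcup(k-1)S\simeq X$.

(b) Apply Lemma~\ref{lem:quotient} to the quotient map in Lemma~\ref{lem:top}(b). Here $L_0\simeq[1,\theta]$ is a retract of $L$, and the singleton $K_0$ is absorbed by $L$.
\end{proof}

\subsection{Proof of the classification}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The implication (ii)$\Rightarrow$(i) follows from the boundedness of positive maps and the open mapping theorem, and (i)$\Rightarrow$(iii) is trivial.

Assume (iii). By (F1), $\alpha\leq\beta$. Suppose that $\alpha<\beta$ and $\gamma\in[\alpha,\beta]$. If $\gamma=\alpha$, then $K^{(\gamma)}$ is finite and $L^{(\gamma)}$ is infinite. If $\gamma>\alpha$, then $K^{(\gamma)}$ is empty and $L^{(\gamma)}$ is not. By Theorem~\ref{thm:obstruction}, $\cf(\gamma)\leq\omega$. In particular, (i) implies (iv).

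Next assume (iii) or (iv). In both cases $\C(K)$ embeds isomorphically into $\C(L)$ and maps linearly onto it. Moreover $\alpha\leq\beta$, and if $\alpha<\beta$, then no ordinal in $[\alpha,\beta]$ has uncountable cofinality. If $\alpha=\beta$, then (a) follows from Lemma~\ref{lem:regular}, since $\omega^\kappa=\kappa$ for uncountable cardinals $\kappa$. If $\alpha<\beta$, then $\cf(\alpha)\leq\omega$ and $\beta<\alpha+\omega_1$. This is (c) when $\alpha$ is uncountable. When $\alpha$ is countable, so is $\beta$, and (F5) gives $\beta\cdot\omega\leq\alpha\cdot\omega$, which yields (b). Thus (v) holds.

It remains to prove (v)$\Rightarrow$(ii). We record the constants for later use. Put $X=[1,\omega^\alpha]$, so that $K\simeq mX$.

\emph{Case \textup{(a)}.} There is nothing to prove if $m=n$, so we may use Proposition~\ref{prop:construct}(a). If $m<n$, add $m-1$ copies of $X$ to both sides of $X\to_{2+\sqrt5}(n-m+1)X$. This gives $K\to_{2+\sqrt5}L$. If $m>n$, put $k=\lceil m/n\rceil$ and write $m=k_1+\cdots+k_n$ with $1\leq k_i\leq k$. Since $D_{k_i}\leq D_k$, adding the relations $k_iX\to_{D_k}X$ gives $K\to_{D_k}L$.

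\emph{Case \textup{(c)}.} Here $L=[1,\omega^\alpha\cdot\theta]$ for a countably infinite ordinal $\theta$, and $\theta<\omega^\alpha$. By \eqref{eq:absorb} and Proposition~\ref{prop:construct}(b),
\[
K\simeq(m-1)X\sqcup X\sqcup[1,\theta]\to_{2+\sqrt5}(m-1)X\sqcup L\simeq L.
\]

\emph{Case \textup{(b)}.} By case (a) we may assume that $m=n=1$. The ordinal $\beta$ is obtained from $\alpha$ by adding finitely many ordinals, each at most $\alpha$. By composition it therefore suffices to treat $\beta=\alpha+\gamma$ with $\gamma\leq\alpha$. The space $X\sqcup[1,\omega^\gamma]$ is homeomorphic to $X$ or to $2X$. Apply case (a), and then Proposition~\ref{prop:construct}(b) with $\theta=\omega^\gamma$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:range}]
Let $L=[1,\omega^\beta\cdot n]$ satisfy \eqref{eq:old}. Comparing densities gives $|K|=|L|$. If $\alpha$ is countable, the extra condition in Theorem~\ref{thm:main}(iv) is therefore void. If $\kappa\leq\alpha<\kappa+\omega_1$ with $\kappa$ uncountable and regular, then $\omega^\alpha\cdot m=\kappa\cdot\theta$ with $\theta$ countable. By (F6), either $\alpha=\beta=\kappa$, or both $\alpha$ and $\beta$ lie in $(\kappa,\kappa+\omega_1)$. The extra condition holds in both cases.

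For any other $\alpha$, put $\kappa=|\alpha|$, $\xi=\omega^\alpha\cdot m$ and $\eta=\omega^\alpha\cdot\omega_1=\xi\cdot\omega_1$. Then $|\eta|=\kappa$ and $\eta<\xi^\omega$. If $\kappa$ is regular and $\xi=\kappa\cdot\theta<\kappa^2$, then $\theta$ is uncountable, so $|\theta\cdot\omega_1|=|\theta|$. Hence (F6) shows in all cases that $\C(\xi)$ and $\C(\eta)$ are isomorphic. As $\eta=\omega^{\alpha+\omega_1}$, condition (v) fails in both directions.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:halves}]
If $K\subseteq L$, extension by zero is a positive embedding. If $L\subseteq K$, restriction is a positive surjection. Together with Theorem~\ref{thm:main}, this proves sufficiency in both parts. Conversely, suppose that the stated inequality fails and the map in question exists. Then the map of the other kind exists as well, so (iii) holds, and hence so does (v). In part (i) we have $\beta\leq\alpha$, which leaves only (a).
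\end{proof}

\section{The positive Banach--Mazur distance}\label{sec:dist}

A closing-off argument transfers lower bounds from countable to arbitrary ordinals.

\begin{lemma}\label{lem:reflect}
Let $\alpha\geq1$, and let $T$ be a positive isomorphism from $\C(\omega^\alpha\cdot m)$ onto $\C(\omega^\alpha\cdot n)$. There is a countable ordinal $\bar\alpha\geq1$ such that
\[
d_{BM}^+\bigl(\C(\omega^{\bar\alpha}\cdot m),\C(\omega^{\bar\alpha}\cdot n)\bigr)\leq\norm T\norm{T^{-1}}.
\]
If $\alpha$ is a power of $\omega$, then $\bar\alpha$ can be chosen to be one as well.
\end{lemma}

\begin{proof}
Let $X=[1,\omega^\alpha]$, and regard $T$ as a map from $\C(X)^m$ onto $\C(X)^n$. For $A\subseteq[1,\omega^\alpha)$, let $E_A$ be the closed linear span of $\mathbf1$ and the functions $\chi_{[1,\xi]}$, $\xi\in A$. If $(\xi_\eta)_{\eta<\tau}$ is the increasing enumeration of $A$, then $\mathbf1\mapsto\mathbf1$, $\chi_{[1,\xi_\eta]}\mapsto\chi_{[0,\eta]}$ extends to a lattice isometry from $E_A$ onto $\C(\tau)$.

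Every separable subspace of $\C(X)$ is contained in $E_A$ for some countable $A$. Starting from $A_0=\{1\}$, we can thus choose increasing countable sets $A_r$ such that
\[
T(E_{A_r}^m)\subseteq E_{A_{r+1}}^n,\qquad T^{-1}(E_{A_r}^n)\subseteq E_{A_{r+1}}^m,
\]
and $A_{r+1}$ contains all sums of two elements of $A_r$. If $\alpha$ is a power of $\omega$, then $[1,\omega^\alpha)$ is closed under multiplication, and we include the products too. For $A=\bigcup_rA_r$ we get $T(E_A^m)=E_A^n$.

It remains to identify the order type $\tau$ of $A$. For each $\xi\in A$, the map $\eta\mapsto\xi+\eta$ embeds $A$ into its part above $\xi$. Hence $\tau=\omega^{\bar\alpha}$ for some countable $\bar\alpha\geq1$.

Suppose that $A$ is also closed under multiplication, and let $\xi,\eta\in A$. The map $(\xi',\eta')\mapsto\xi\cdot\eta'+\xi'$ embeds the ordinal product of $A\cap[1,\xi)$ and $A\cap[1,\eta)$ into $A\cap[1,\xi\cdot\eta)$. So a product of two ordinals below $\tau$ is below $\tau$, which means that $\bar\alpha$ is a power of $\omega$.
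\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:distances}]
Part (i) and the upper bound in (ii) were obtained in cases (a) and (c) of the proof of Theorem~\ref{thm:main}. The lower bound $d\geq D_m$ for $n=1$, and both lower bounds in (iii), follow from Lemma~\ref{lem:reflect} and (F4). Two estimates remain.

We prove $d\geq2m/n-1$ in (ii) by the argument of \cite[Proposition 3.10]{CHRS}, where $n=1$. By (F3), let $T$ be a positive isomorphism with $T\mathbf1=\mathbf1$. Partition $K$ into clopen sets $V_1,\ldots,V_m$ of height $\alpha+1$. Since
\[
\sum_{j=1}^m\sum_{y\in L^{(\alpha)}}T\chi_{V_j}(y)=n,
\]
there is $j$ with $T\chi_{V_j}\leq n/m$ on $L^{(\alpha)}$. Fix $t>n/m$. The compact set $H=\{T\chi_{V_j}\geq t\}$ has height at most $\alpha$. By (F2) there is $f$ of norm one with $0\leq f\leq\chi_{V_j}$ and $Tf<t$ on $H$. Then $0\leq Tf\leq t$ everywhere, so $\norm{T(\mathbf1-2f/t)}\leq1$. Hence $\norm{T^{-1}}\geq2/t-1$, and we let $t\downarrow n/m$.

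Finally we prove $d\leq2+\sqrt3$ for $\alpha=\beta$, $m=1$ and $n=2$. Let $X=[1,\omega^\alpha]$, let $S$ be as in Lemma~\ref{lem:top}(a), and let $P:X\to S$ be a retraction. Put $t=(3-\sqrt3)/2$. For $f=(f_1,f_2)\in\C(X_2)$ and $g_1,g_2\in\C(S)$ define
\[
T(f,g_1,g_2)=\Bigl(tf_1+(1-t)g_1\circ P,\ tf_2+(1-t)g_2\circ P,\ \frac{g_1+g_2}2\Bigr).
\]
This is a positive operator of norm one from $\C(X_2\sqcup2S)$ to $\C(2X\sqcup S)$. These compacta are homeomorphic to $X$ and $2X$, respectively. The equation $T(f,g_1,g_2)=(h_1,h_2,v)$ has the unique solution
\[
g_i=v+\frac{(h_i-h_{3-i})|_S}{2(1-t)},\qquad
f_i=\frac{h_i-(1-t)g_i\circ P}{t}\qquad(i=1,2),
\]
and the functions $f_1$ and $f_2$ so defined do agree on $S$. Therefore
\[
\norm{T^{-1}}\leq\max\Bigl\{1+\frac1{1-t},\,\frac3t-1\Bigr\}=2+\sqrt3.\qedhere
\]
\end{proof}

\section{Concluding remarks and open problems}\label{sec:open}

Theorem~\ref{thm:main} decides the existence of a positive isomorphism for every pair of infinite ordinals. The quantitative picture is less complete: apart from the families in Theorem~\ref{thm:distances}, we have only bounds. In particular, we do not know whether part (iii) holds when $\alpha$ is not a power of $\omega$. By Lemma~\ref{lem:reflect}, this would follow from an affirmative answer to \cite[Question 5.1]{CHRS}.

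\begin{question}
Is $d_{BM}^+(\C(K),\C(L))=2+\sqrt5$ in all instances of case \textup{(c)} of Theorem~\ref{thm:main}?
\end{question}

Our proof of Theorem~\ref{thm:obstruction} depends on the representing measures of a linear operator. We do not know whether the obstruction survives without linearity.

\begin{question}
Is there an order-preserving bi-Lipschitz bijection from $\C(\omega_1^2)$ onto $\C(\omega_1^2\cdot\omega)$?
\end{question}

\end{document}
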